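\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CL}{\operatorname{CL}}
\newcommand{\W}{\operatorname{CL}_W}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\varepsilon}

\title[ANR Wijsman hyperspaces]{On the ANR property of the Wijsman topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the metric spaces whose Wijsman hyperspace is an absolute
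neighborhood retract, and those for which it is an absolute retract. This
solves a problem recorded by Banakh, Cauty and Zarichnyi. The criterion
involves only finite unions of balls in the base space, and it requires
neither completeness nor total boundedness. We prove that the complete
separable spaces satisfying it form a complete coanalytic class. Hence,
unlike for the Hausdorff metric topology, no Borel criterion exists.

We also extend the theorem of Kubi\'s, Sakai and Yaguchi on Wijsman
hyperspaces homeomorphic to $\ell_2$ from infinite-dimensional separable
Banach spaces to a class that includes the Urysohn space. On the other hand,
a Wijsman hyperspace can be a nowhere locally compact Polish absolute retract
and still have a cut point.
\end{abstract}

\maketitle

\section{Introduction}

For a nonempty metric space $(X,d)$, identify each nonempty closed set
$A\subseteq X$ with its distance function
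$$
x\longmapsto d(x,A).
$$
Pointwise convergence of these functions gives the Wijsman topology on the
family $\CL(X)$ of such sets. We write $\W(X)$ for the resulting space.

The question of when a hyperspace is an absolute retract (AR) or an absolute
neighborhood retract (ANR) goes back to Wojdys\l awski \cite{Woj}, who proved
that the hyperspace of a compact metric space is an AR exactly when the space
is a Peano continuum. For the Hausdorff metric topology over an arbitrary
metric space, Banakh and Voytsitskyy gave a complete answer in terms of chains
of bounded length \cite{BV1}. They also determined when this hyperspace is
homeomorphic to $\ell_2$ \cite{BV2}. Voytsitskyy reduced the Attouch--Wets
topology to the Hausdorff one \cite{Voy}. His results cover $\W(X)$ when all
bounded subsets of $X$ are totally bounded.

Beyond that case, the literature on $\W(X)$ provides sufficient conditions.
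Costantini and Kubi\'s found conditions for path connectedness \cite{CK}.
Kubi\'s, Sakai and Yaguchi proved that $\W(X)\cong\ell_2$ for every
infinite-dimensional separable Banach space $X$. They also proved that $\W(X)$
is an ANR if $X$ is separable and the complement of each finite union of open
balls has finitely many path components, all of them closed \cite{KSY}. The
problem of characterizing the metric spaces $X$ for which $\W(X)$ is an ANR
appears in the list of Banakh, Cauty and Zarichnyi \cite{BCZ}.

Our main result, Theorem~\ref{thm:main}, solves this problem.

The answer is expressed through \emph{islands}. An island of $Z\subseteq X$ is
either $Z$ itself, or the trace on $Z$ of a finite union of balls which does
not change when the radii are slightly perturbed. Let $Z$ be the complement of
finitely many closed balls, and let $Z'$ be the complement of the same balls
with radii increased by some $\e>0$. Then $\W(X)$ is an ANR if and only if $X$
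is separable and, for every such pair and every sequence $(I_n)$ of islands
of $Z$,
\begin{itemize}
\item $Z'\cap\bigcup_nI_n$ is an island of $Z'$;
\item for any points $x_n\in I_n\cap Z'$, some $x_k$ has a neighborhood that
lies in $I_n$ for infinitely many $n$.
\end{itemize}
It is an AR if and only if, in addition, the only islands of $X$ are
$\varnothing$ and $X$.

The proof rests on the fact that increasing families of closed sets converge
in the Wijsman topology. This allows us to take a maximal member of a
relatively clopen family, and the complement of that member turns out to be an
island. Islands therefore detect local connectedness of $\W(X)$. We then pass
from connected sets to paths by taking unions, and conclude with a theorem on
semilattices from \cite{KSY}.

We next consider the topological type of the hyperspace. If $X$ is completely
metrizable, separable and not a singleton, and all the sets $Z$ above have
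only trivial islands, then $\W(X)\cong\ell_2$ (Theorem~\ref{thm:hilbert}). For
the Hausdorff metric topology, it follows from \cite{BV1,BV2} that every
nowhere locally compact Polish AR hyperspace is homeomorphic to $\ell_2$.
Theorem~\ref{thm:cut} shows that this fails for the Wijsman topology.

Finally, our criterion quantifies over sequences, whereas that of \cite{BV1}
quantifies only over points and numbers. Theorem~\ref{thm:complexity} shows
that this difference cannot be removed: for complete separable metric spaces,
both the ANR and the AR property of $\W(X)$ are complete coanalytic.

\section{Preliminaries}

ARs and ANRs are metrizable by definition. The open ball with center $x$ and
radius $r$ is $B(x,r)$. Let $\F$ be the family of all functions
$$
f(x)=\min_{1\leq i\leq m}\bigl(d(x,x_i)-r_i\bigr),
\qquad m\geq1,\ x_i\in X,\ r_i\in\mathbb R.
$$
We call the $x_i$ the centers of $f$. These functions are $1$-Lipschitz, and
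$\F$ is closed under finite minima and addition of constants. The set
$\{f<0\}$ is a finite union of open balls, and $\{f>0\}$ is the complement of
a finite union of closed balls. The map
$$
A\longmapsto\inf_Af=\min_i\bigl(d(x_i,A)-r_i\bigr)
$$
is continuous on $\W(X)$. Put
$$
[f]=\{A\in\CL(X):\inf_Af>0\},\qquad
V^-=\{A\in\CL(X):A\cap V\neq\varnothing\}.
$$
The sets
$$
[f]\cap V_1^-\cap\dots\cap V_k^-,\qquad f\in\F,\ k\geq0,\ V_j\subseteq X
\text{ open},
$$
form a base of $\W(X)$, and we call them \emph{basic}. The whole hyperspace is
basic, as one sees by taking $f=d(\cdot,x)+1$. The operation $\cup$ is
continuous, and each basic set is closed under it. The nonempty finite subsets
of any dense subset of $X$ are dense in $\W(X)$.

The space $\W(X)$ is metrizable if and only if $X$ is separable
\cite[Section~2.1]{Beer}. In that case we fix a dense sequence
$(p_k)_{k\geq1}$ and use the compatible metric
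$$
\rho(A,B)=\sup_k\min\bigl\{1/k,\ |d(p_k,A)-d(p_k,B)|\bigr\}.
$$
The distance to a union is the infimum of the distances to its members. Thus,
for any two families with the same nonempty index set,
\begin{equation}\label{eq:union}
\rho\Bigl(\overline{\textstyle\bigcup_iA_i},\
\overline{\textstyle\bigcup_iB_i}\Bigr)\leq\sup_i\rho(A_i,B_i).
\end{equation}

A \emph{Lawson semilattice} is a topological semilattice with a base of open
subsemilattices. Every nonempty basic subset of $\W(X)$ is one. We need the
following three results.

\begin{theorem}\label{thm:lawson}
A locally path connected metrizable Lawson semilattice is an ANR. If it is
also path connected, then it is an AR.
\end{theorem}

\begin{theorem}\label{thm:polish}
If $X$ is separable and completely metrizable, then $\W(X)$ is Polish.
\end{theorem}

\begin{theorem}\label{thm:torunczyk}
Let $M$ be a Polish AR and let $Q$ be the Hilbert cube. Suppose that, for every
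open cover $\mathcal O$ of $M$ and every sequence of continuous maps
$\alpha_n\colon Q\to M$, there are continuous maps $\beta_n$,
$\mathcal O$-close to $\alpha_n$, whose images form a discrete family. Then
$M\cong\ell_2$.
\end{theorem}

They are due to Kubi\'s, Sakai and Yaguchi \cite{KSY}, Costantini \cite{Cos},
and Toru\'nczyk \cite{Tor}, in that order.

\section{Islands and clopen families}\label{sec:islands}

\begin{definition}
Let $Z\subseteq X$. If $g\in\F$ and $\inf_Z|g|>0$, we call $Z\cap\{g<0\}$ an
\emph{island} of $Z$, and say that $g$ \emph{defines} it. We also count $Z$
itself as an island of $Z$. The islands $\varnothing$ and $Z$ are
\emph{trivial}.
\end{definition}

Islands of $Z$ are clopen in $Z$, and finite unions of islands are islands.
The trace of an island of $Z$ on a subset $Z'\subseteq Z$ is an island of
$Z'$. Two points lie in the same \emph{chain component} of $Z$ if, for every
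$\eta>0$, they can be joined by a finite sequence in $Z$ with steps shorter
than $\eta$. Since the members of $\F$ are $1$-Lipschitz, every island is a
union of chain components.

The following lemma converts a separation in the hyperspace into an island.

\begin{lemma}\label{lem:maximal}
Let $\U=[f]\cap\bigcap_{j\leq k}V_j^-$ be basic, let $A,B\in\U$, and let $\e>0$
satisfy $A\cup B\subseteq\{f>\e\}$. If $A$ and $B$ meet the same islands of
$\{f>\e\}$, then every clopen subset of $\U$ that contains $A$ also
contains $B$.
\end{lemma}

\begin{proof}
Suppose that a clopen set $\mathcal C\subseteq\U$ contains $A$ but not $B$.
Interchanging $A$ with $B$ and $\mathcal C$ with its complement if necessary,
we may assume that $A\cup B\notin\mathcal C$. Then
$$
\mathcal D=\{M\in\mathcal C:M\cup B\notin\mathcal C\}
$$
is clopen in $\U$ and contains $A$. No member of $\mathcal D$ contains $B$ as
a subset.

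Put $Z=\{f\geq\e\}$. Every closed set $M$ with $A\subseteq M\subseteq Z$
belongs to $\U$. A nonempty family of such sets that is linearly ordered by
inclusion converges, as a net, to the closure of its union. Since $\mathcal D$
is closed in $\U$, Zorn's lemma gives a set $M\in\mathcal D$ that is maximal
subject to $A\subseteq M\subseteq Z$.

Choose a basic neighborhood $[g]\cap\bigcap_iO_i^-\subseteq\mathcal D$ of $M$,
and put $c=\inf_Mg>0$. If $x\in Z$ and $g(x)>0$, then $M\cup\{x\}$ lies in this
neighborhood, so $x\in M$ by maximality. Thus
$$
g\geq c\ \text{ on }M,\qquad g\leq0\ \text{ on }Z\setminus M.
$$
It follows that $g-c/2$ defines the island $\{f>\e\}\setminus M$ of
$\{f>\e\}$. This island meets $B$ and misses $A$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lc}
Let $X$ be a metric space.
\begin{enumerate}
\item $\W(X)$ is connected if and only if $X$ has only trivial islands.
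\item $\W(X)$ is locally connected if and only if the following holds.
\begin{itemize}
\item[(L)] For every $f\in\F$, each $A\in[f]$ has a neighborhood
$\V\subseteq[f]$ whose members all meet the same islands of $\{f>0\}$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ define an island $I$ of $\{f>0\}$. The continuous function
$B\mapsto\inf_Bg$ does not vanish on $[f]$, and it is negative at $B\in[f]$
exactly when $B$ meets $I$. Hence all members of a component of $[f]$ meet the
same islands. This proves necessity in (2). With $f=d(\cdot,x)+1$, it also
proves necessity in (1). Sufficiency in (1) is Lemma~\ref{lem:maximal} for the
same $f$ and $\e=1/2$.

Assume (L). Let $\U=[f]\cap\bigcap_jV_j^-$ and $A\in\U$. Choose
$0<\e<\inf_Af$, and apply (L) to $f-\e$ to obtain a neighborhood $\V$ of $A$.
By Lemma~\ref{lem:maximal}, $\V\cap\U$ lies in the quasicomponent of $A$ in
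$\U$. The quasicomponents of $\U$ are therefore open. As they partition $\U$,
they are clopen, and a clopen quasicomponent is connected. Hence $\W(X)$ is
locally connected.
\end{proof}

We now remove the hyperspace from condition (L).

\begin{definition}
A metric space has the \emph{island property} if, for every $f\in\F$, every
$\e>0$ and every sequence $(I_n)$ of islands of $\{f>0\}$:
\begin{itemize}
\item[(I1)] $\{f>\e\}\cap\bigcup_nI_n$ is an island of $\{f>\e\}$;
\item[(I2)] whenever $x_n\in I_n\cap\{f>\e\}$ for all $n$, some $x_k$ has a
neighborhood that is contained in $I_n$ for infinitely many $n$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:sequences}
A separable metric space satisfies \textup{(L)} if and only if it has the
island property.
\end{proposition}

\begin{proof}
Assume (L), and fix $f$, $\e$ and $(I_n)$. The set $U=\bigcup_nI_n$ is open.
Put $A=\{f\geq\e\}\setminus U$. If $A=\varnothing$, then (I1) is trivial.
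Otherwise $A\in[f]$, and (L) gives a basic neighborhood
$\V=[h]\cap\bigcap_jV_j^-$ of $A$ whose members miss $U$. If $h(x)>0$, then
$A\cup\{x\}\in\V$, so $x\notin U$. Thus $h\leq0$ on $U$, while
$c=\inf_Ah>0$. The function $h-c/2$ witnesses (I1).

For (I2), let $A$ be the closure of $\{x_n:n\geq1\}$, and take
$\V=[h]\cap\bigcap_{j\leq m}V_j^-$ from (L). Without changing $\V$, we may
assume that $m\geq1$ and $V_j\subseteq\{h>0\}$ for all $j$. Each $I_n$ contains
some $V_j$. Otherwise points $b_j\in V_j\setminus I_n$ would form a member of
$\V$ that misses $I_n$, although $A$ meets $I_n$. Hence one $V_j$ lies in $I_n$
for infinitely many $n$. This $V_j$ meets $A$, so it contains some $x_k$.

Conversely, assume the island property. Let $A\in[f]$ and $0<\e<\inf_Af$. Let
$U$ be the union of all islands of $\{f>0\}$ that miss $A$. By separability,
$U$ is the union of countably many of them. By (I1), $U\cap\{f>\e\}$ is an
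island of $\{f>\e\}$. It is a proper subset because it misses $A$, so it is
defined by some $g\in\F$. For $h=\min\{g,f-\e\}$ we have
$A\in[h]\subseteq[f]$, and every member of $[h]$ misses $U$.

Let $(a_k)$ be dense in $A$. We claim that, for some $n$, every island of
$\{f>0\}$ that meets $A$ contains one of the balls $B(a_k,1/n)$ with $k\leq n$.
If not, choose for each $n$ an island $I_n$ containing none of these balls and
a point $x_n\in I_n\cap A$. By (I2), some ball $B(x_m,2\delta)$ lies in $I_n$
for infinitely many $n$. Take $a_k\in B(x_m,\delta)$ and such an $n$ with
$n\geq\max\{k,1/\delta\}$. Then $B(a_k,1/n)\subseteq I_n$, a contradiction.
For $n$ as in the claim,
$$
\V=[h]\cap\bigcap_{k\leq n}B(a_k,1/n)^-
$$
is the neighborhood required in (L).
\end{proof}

\section{The characterization}\label{sec:main}

The hyperspace need not be completely metrizable, so local connectedness does
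not automatically provide paths. We obtain them by taking unions along a
uniformly continuous map defined on a dense subset of $[0,1]$. Such maps are
the traces of \cite{BV1}, and a similar passage to suprema is used in
\cite[Proposition~1]{Voy}.

\begin{lemma}\label{lem:paths}
If $X$ is separable and $\W(X)$ is locally connected, then $\W(X)$ is locally
path connected.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be a connected open set of $\rho$-diameter at most $c$, and
let $A,B\in\mathcal G$. It suffices to join $A$ to $B$ by a path that stays
within distance $c$ of $A$.

We construct successively finer partitions of $[0,1]$ into finitely many
closed intervals. To each division point $s$ we assign $\gamma(s)\in\CL(X)$,
and to each interval $J=[s,t]$ a connected open set $\mathcal G_J$ containing
$\gamma(s)$ and $\gamma(t)$. Start with $\gamma(0)=A$, $\gamma(1)=B$ and
$\mathcal G_{[0,1]}=\mathcal G$.

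Let $J=[s,t]$ belong to the $(n-1)$st partition. The connected set
$\mathcal G_J$ is covered by its connected open subsets of diameter at most
$2^{-n}$. Hence there is a sequence $\gamma(s)=A_0,\dots,A_m=\gamma(t)$, with
$m\geq2$, in which any two consecutive terms lie in one such subset. Divide
$J$ into $m$ equal parts. Assign the sets $A_i$ to the division points and
these connected subsets to the parts.

The set $D$ of all division points is dense, and
$\gamma(D\cap J)\subseteq\mathcal G_J$ for every $J$. Sufficiently close points
lie in equal or adjacent intervals of the $n$th partition, so $\gamma$ is
uniformly continuous. Put
$$
\Gamma(t)=\overline{\bigcup\{\gamma(s):s\in D\cap[0,t]\}},\qquad
\Gamma'(t)=\overline{\bigcup\{\gamma(s):s\in D\cap[t,1]\}}.
$$
If $t<t'<t+\delta$, match each $s\in D\cap[0,t']$ with a point
$s'\in D\cap[0,t]$ such that $|s-s'|<2\delta$, taking $s'=s$ when $s\leq t$.
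By \eqref{eq:union} and the uniform continuity of $\gamma$, the map $\Gamma$ is
continuous. The same holds for $\Gamma'$. Both paths stay within distance $c$
of $A$, again by \eqref{eq:union}. Since $\Gamma(0)=A$, $\Gamma(1)=\Gamma'(0)$
and $\Gamma'(1)=B$, their concatenation is the required path.
\end{proof}

\begin{theorem}\label{thm:main}
For a metric space $X$, the following are equivalent:
\begin{enumerate}
\item $\W(X)$ is an ANR;
\item $X$ is separable and $\W(X)$ is locally connected;
\item $X$ is separable and has the island property.
\end{enumerate}
Moreover, $\W(X)$ is an AR if and only if \textup{(3)} holds and $X$ has only
trivial islands.
\end{theorem}

\begin{proof}
An ANR is metrizable and locally connected, so (1) implies (2).
Lemma~\ref{lem:paths} and Theorem~\ref{thm:lawson} give the converse.
Conditions (2) and (3) are equivalent by Propositions~\ref{prop:lc}(2)
and~\ref{prop:sequences}. Every AR is connected, and a connected, locally path
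connected space is path connected. The last assertion therefore follows from
Proposition~\ref{prop:lc}(1) and Theorem~\ref{thm:lawson}.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $X$ be separable. Suppose that, for all $f\in\F$ and $\e>0$, the set
$\{f>\e\}$ meets only finitely many chain components of $\{f>0\}$. Then $\W(X)$
is an ANR. This applies, in particular, if the complement of every finite
union of open balls has finitely many connected components.
\end{corollary}

\begin{proof}
The islands of $\{f>0\}$ leave only finitely many traces on $\{f>\e\}$. Thus
the union in (I1) is a finite union of islands. In (I2), one trace occurs for
infinitely many indices, and it is an open neighborhood of $x_k$ for each such
index $k$. For the last assertion, use
$\{f>\e\}\subseteq\{f\geq\e\}\subseteq\{f>0\}$.
\end{proof}

Corollary~\ref{cor:finite} contains the sufficient condition of \cite{KSY}
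quoted in the introduction, and it does not require $X$ to contain any arcs.

\begin{remark}
Convexity of $X$ is not sufficient. Let
$X=\{x\in\ell_2:x_i\geq0,\ \sum_ix_i\leq1\}$, let $(e_n)$ be the unit vector
basis, and put $f(x)=\|x\|-0.9$. If $f(x)>0$, then
$\max_ix_i\geq\|x\|^2>0.81$, so $\|x-e_n\|<0.38$ for some $n$. The functions
$\|\cdot-e_n\|-1/2$ therefore define pairwise disjoint islands $I_n\ni e_n$ of
$\{f>0\}$. Condition (I2) fails, and $\W(X)$ is not an ANR.
\end{remark}

\section{Hilbert space and a hyperspace with a cut point}\label{sec:hilbert}

We first identify the hyperspace when there are no nontrivial islands.

\begin{theorem}\label{thm:hilbert}
Let $X$ be a separable, completely metrizable metric space with at least two
points. If $\{f>0\}$ has only trivial islands for every $f\in\F$, then
$\W(X)\cong\ell_2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:maximal}, every basic set is connected. By
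Lemma~\ref{lem:paths} and Theorem~\ref{thm:lawson}, every nonempty basic set is
an AR. In particular, $\W(X)$ is a Polish AR, by Theorem~\ref{thm:polish}.

No point of $X$ has a compact neighborhood. Indeed, suppose that the closed
ball of radius $r$ about $x$ is compact, where $0<r<d(x,y)$ for some $y$. Cover
the sphere of radius $r/2$ about $x$ by finitely many open balls of radius
$r/4$ centered on it, and let $f\in\F$ be given by these balls. If the sphere
is empty, take $f=d(\cdot,x)+1$. By compactness, $|d(\cdot,x)-r/2|$ is bounded
away from zero on $\{f\geq0\}$. We obtain an island of $\{f>0\}$ that contains
$x$ and omits the point $y\in\{f>0\}$, contrary to the hypothesis.

For each $j\geq1$, take a locally finite cover $\mathcal G_j$ of $X$ by
nonempty open sets of diameter at most $2^{-j}$. In each $G\in\mathcal G_j$,
choose a sequence $(x_{G,n})_n$ with no cluster point in $X$. The sets
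$D_{j,n}=\{x_{G,n}:G\in\mathcal G_j\}$ are closed and discrete, and
\begin{equation}\label{eq:escape}
0<\liminf_nd(x,D_{j,n})\leq2^{-j}\qquad(x\in X).
\end{equation}

\smallskip
\emph{Claim.} For every $1$-Lipschitz function $\e\colon\W(X)\to(0,1]$, there
are continuous maps $\varphi_n\colon\W(X)\to\W(X)$ such that
$\rho(\varphi_n(A),A)\leq\e(A)/3$ and the images of the $\varphi_n$ form a
locally finite family.
\smallskip

Choose a locally finite partition of unity $(\lambda_i)$ on $\W(X)$ and sets
$A_i\in\CL(X)$ such that $\lambda_i(A)>0$ implies $\rho(A,A_i)<\e(A_i)/10$. Let
$N$ be the nerve of the cover by the sets $\{\lambda_i>0\}$, with the weak
topology, and let $\kappa\colon\W(X)\to N$ be the canonical map. Let $j(i)$ be
the least integer with $2^{-j(i)}\leq\e(A_i)/10$, and put
$$
F_{i,n}=\{x\in D_{j(i),n}:d(x,A_i)\leq2^{-j(i)}\}.
$$
Then $F_{i,n}\in\CL(X)$ and $\rho(F_{i,n},A_i)\leq2^{-j(i)}$.

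For a simplex $\sigma$ of $N$, put $m=n+\min_{i\in\sigma}2^{j(i)}$. Let
$\U_{\sigma,n}$ consist of all $B$ such that
\begin{equation}\label{eq:carrier}
\min_{i\in\sigma}d(p_k,F_{i,n})-\frac1m<d(p_k,B)
<\max_{i\in\sigma}d(p_k,F_{i,n})+\frac1m\qquad(k\leq m).
\end{equation}
This is a nonempty basic set, hence an AR, and it increases with $\sigma$. By
induction on skeleta, there is a continuous map $\psi_n\colon N\to\W(X)$ that
sends each simplex $\sigma$ into $\U_{\sigma,n}$. Put
$\varphi_n=\psi_n\circ\kappa$.

Fix $A$ and let $\sigma(A)=\{i:\lambda_i(A)>0\}$. For $i\in\sigma(A)$, the
Lipschitz condition gives $\e(A)/2<\e(A_i)<10\e(A)/9$. Hence
$\rho(F_{i,n},A)<2\e(A)/9$, and the number $m$ associated with $\sigma(A)$
satisfies $1/m<\e(A)/9$. If $1/k>2\e(A)/9$, then $k\leq m$, and
\eqref{eq:carrier} gives $|d(p_k,\varphi_n(A))-d(p_k,A)|<\e(A)/3$. Therefore
$\rho(\varphi_n(A),A)\leq\e(A)/3$.

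Suppose that the family of images is not locally finite at $B$. Then
$\varphi_{n_s}(C_s)\to B$ for some sets $C_s$ and some $n_s\to\infty$. Since
$\e(\varphi_{n_s}(C_s))\leq4\e(C_s)/3$, the numbers $\e(C_s)$ are bounded away
from zero. Thus there is $J$ such that $j(i)\leq J$ for all $s$ and all
$i\in\sigma(C_s)$. The function
$$
u(x)=\min_{j\leq J}\,\liminf_nd(x,D_{j,n})
$$
is $1$-Lipschitz, and it is positive by \eqref{eq:escape}. The left inequality
in \eqref{eq:carrier} gives $d(p_k,B)\geq u(p_k)$ for every $k$. Hence
$d(x,B)\geq u(x)>0$ for all $x\in X$, which is impossible as
$B\neq\varnothing$. This proves the claim.

Now let $\mathcal O$ and $(\alpha_n)$ be as in Theorem~\ref{thm:torunczyk}.
Choose a $1$-Lipschitz function $\e\colon\W(X)\to(0,1]$ such that the ball of
radius $\e(A)$ about each $A$ lies in a member of $\mathcal O$. The maps
$\varphi_n\circ\alpha_n$ have a locally finite family of images. Applied to
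constant functions, the claim also gives maps arbitrarily close to the
identity whose images miss a prescribed compact set. We can therefore
successively perturb $\varphi_n\circ\alpha_n$, by less than both $1/n$ and
$\frac13\min_Q(\e\circ\alpha_n)$, to a map $\beta_n$ whose image misses those of
the earlier maps. Then $\beta_n$ is $\mathcal O$-close to $\alpha_n$. The sets
$\beta_n(Q)$ are compact and pairwise disjoint, and they form a locally finite
family because the perturbations tend to zero. This family is discrete, so
Theorem~\ref{thm:torunczyk} applies.
\end{proof}

\begin{corollary}\label{cor:urysohn}
We have $\W(X)\cong\ell_2$ whenever $X$ is a dense $G_\delta$ subset of one of
the following: an infinite-dimensional separable Banach space, the unit sphere
of $\ell_2$, or the Urysohn universal space.
\end{corollary}

\begin{proof}
The infimum of $|g|$ over an open set is unchanged on passing to a dense
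subset. It is therefore enough to show that, in each ambient space, any two
points $y,z$ of a set $\{f>0\}$ lie in one chain component of that set.

In a Banach space, separate $y$ strictly from each of the removed closed balls
by a linear functional. A ray from $y$ parallel to the common kernel misses
all these balls. The same applies to $z$, and the exterior of a large ball is
connected.

On the sphere, $\{f>0\}$ is given by inequalities $\langle x,x_i\rangle<c_i$.
Take a unit vector $v$ orthogonal to $y$, $z$ and all $x_i$, and put
$w_t=(1-t)y+tz$. The path $w_t+(1-\|w_t\|^2)^{1/2}v$ joins $y$ to $z$ in
$\{f>0\}$.

In the Urysohn space, embed $y$, $z$ and the centers of $f$ isometrically into
$c_0$. By the first case, the images of $y$ and $z$ are joined by arbitrarily
fine finite chains outside the corresponding balls. The extension property of
the Urysohn space copies each such chain back isometrically, fixing $y$, $z$
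and the centers.
\end{proof}

When $X$ is the whole Banach space, this is the theorem of \cite{KSY}.

We next show that the obvious necessary conditions for $\W(X)\cong\ell_2$ are
not sufficient. We use a device of Beyer de Ryke \cite[Lemma~3.1]{BdR}: an
auxiliary point at distance $1+d(x,F)$ from each point $x$ of the original
space has a closed unit ball whose trace on that space is the closed set $F$.
Here the sets $F$ are singletons, and the auxiliary points are placed in one
connected space.

\begin{theorem}\label{thm:cut}
There is a complete metric space $Y$, homeomorphic to $\ell_2\sqcup\ell_2$,
such that $\W(Y)$ is a nowhere locally compact Polish AR with a cut point. In
particular, $\W(Y)\not\cong\ell_2$.
\end{theorem}

\begin{proof}
Let $Y=H\sqcup P$, where $H$ and $P$ are copies of $\ell_2$, each with the
metric $d(x,y)=\min\{1,\|x-y\|\}$. Let $(a_n)_{n\geq1}$ be dense in $H$. Fix a
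unit vector $v\in P$, and put
$$
q_n=nv,\qquad \mu_n(p)=\max\{0,\,2^{-n-1}-\|p-q_n\|\}\quad(p\in P).
$$
The functions $\mu_n$ have disjoint supports. Define
$$
d(p,x)=1+\max_n\mu_n(p)\,d(a_n,x)\qquad(p\in P,\ x\in H).
$$
This expression has values in $[1,5/4]$ and is $1$-Lipschitz in each variable.
Since $H$ and $P$ have diameter $1$, it follows that $d$ is a metric on $Y$.
It is complete and separable, so $\W(Y)$ is Polish.

Consider an open ball of $Y$. Its trace on $H$ is empty, all of $H$, or a norm
ball. The same is true of its trace on $P$ if its center lies in $P$. If its
center lies in $H$ and its radius is $r$, its trace on $P$ is empty for
$r\leq1$, and is the complement of finitely many closed norm balls for $r>1$.
Thus the complement of finitely many open balls of $Y$ meets each of $H$ and
$P$ in a Boolean combination of finitely many open or closed norm balls.

Such a combination has finitely many components. To see this, let $L$ be the
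linear span of the centers and let $S$ be the unit sphere of $L^\perp$. The
combination is the image of $\Sigma\times S$ under $((w,t),s)\mapsto w+ts$, for
a semialgebraic set $\Sigma\subseteq L\times[0,\infty)$. The set $\Sigma$ has
finitely many components, and $S$ is connected. By
Corollary~\ref{cor:finite}, $\W(Y)$ is an ANR.

A nontrivial island of $Y$ is clopen, so it equals $H$ or $P$. Every point of
either piece is at distance exactly $1$ from the other piece. Hence an open
ball contained in one piece has radius at most $1$ and is norm bounded.
Finitely many such balls cannot cover that piece. So $Y$ has only trivial
islands, and $\W(Y)$ is an AR by Theorem~\ref{thm:main}.

Every nonempty open subset of $\W(Y)$ contains a finite set $F$. Take $a\in F$,
an orthonormal sequence $(v_k)$, and a sufficiently small $s>0$. The open set
then contains all the sets $(F\setminus\{a\})\cup\{a+sv_k\}$. Since
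$(a+sv_k)$ has no cluster point, the limit of a convergent subsequence of
these sets would equal $F\setminus\{a\}$. It would also have distance at most
$s$ from $a$, which is impossible for small $s$. Thus $\W(Y)$ is nowhere
locally compact.

Finally,
$$
\CL(Y)\setminus\{H\}=P^-\sqcup\{A\in\CL(Y):A\subsetneq H\}.
$$
The closed unit ball about $q_n$ is $P\cup\{a_n\}$, and for $A\subseteq H$ we
have $d(q_n,A)=1+2^{-n-1}d(a_n,A)$. The second set on the right therefore
equals $\bigcup_n\{A:d(q_n,A)>1\}$. Both sets are nonempty and open, so $H$ is
a cut point of $\W(Y)$.
\end{proof}

\section{The complexity of the criterion}\label{sec:complexity}

We now show that the island property can encode well-orderedness.

Let $E\subseteq[1,2)$ contain $1$, and suppose that every point of $E$ is
isolated in $E$. Put $P_e=\{e\}\times[0,\infty)$ for $e\in E$, and define
$$
d\bigl((e,s),(e',t)\bigr)=
\begin{cases}
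\min\{e,|s-t|\},&e=e',\\
\max\{e,e'\},&e\neq e'.
\end{cases}
$$
This is a metric: all distances are less than $2$, and distances between
different sets $P_e$ are at least $1$ and do not depend on $s$ and $t$. Attach
an isometric ray $R=\{r_t:t\geq0\}$ at $r_0=(1,0)$ by setting
$d(r_t,y)=t+d(r_0,y)$ for $y\in\bigcup_eP_e$. The resulting space $X_E$ is
complete, separable and locally compact. Its components are $R\cup P_1$ and
the sets $P_e$ with $e>1$.

\begin{proposition}\label{prop:order}
If $E$ is well-ordered by the usual order of $\mathbb R$, then $\W(X_E)$ is an
AR. Otherwise, $\W(X_E)$ is not an ANR.
\end{proposition}

\begin{proof}
For a point $z$, the distance $d(z,(e,s))$ equals its maximum over $P_e$ for
all large $s$. This maximum is $\max\{e,e'\}$ if $z\in P_{e'}$, and $t+e$ if
$z=r_t$. In both cases it is nondecreasing in $e$. Consequently, for every
$g\in\F$,
$$
S(g)=\{e\in E:P_e\subseteq\{g<0\}\}
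$$
is an initial segment of $E$. A nontrivial island of $X_E$ would be bounded and
clopen, so it would miss $R\cup P_1$ and contain some $P_e$. This is
impossible, since a nonempty initial segment contains $1$. By
Theorem~\ref{thm:main}, it remains to decide when $X_E$ has the island
property.

Suppose that $e_0>e_1>\cdots$ in $E$. Put $f=d(\cdot,r_2)-1$. On $\{f>0\}$, the
function $d(\cdot,r_0)$ takes values in $[0,1]\cup E\cup[3,\infty)$. For
$n\geq1$, choose $c_n\in(e_n,e_{n-1})\setminus\overline E$, which is possible
because $e_n$ is isolated. Then $d(\cdot,r_0)-c_n$ defines an island $I_n$ of
$\{f>0\}$. It contains $x_n=(e_n,0)$ and omits $x_k$ for $k<n$. As $f(x_n)>1$
for all $n$, condition (I2) fails.

Now suppose that $E$ is well-ordered, and let $Z=\{f>0\}$ with $f\in\F$. The
trace of $Z$ on $R$ and on each $P_e$ is a finite union of intervals. If $e>1$
and $P_e$ contains no center of $f$, then $f$ is constant on $P_e$. Thus all
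but finitely many components of $Z$ have the form $P_e$ with $e>1$. Call the
others exceptional. An island defined by $g$ equals
\begin{equation}\label{eq:form}
C(g)\cup\Bigl(Z\cap\bigcup_{e\in S(g)}P_e\Bigr),
\end{equation}
where $C(g)$ is the union of the exceptional components that it contains.

Let $(I_n)$ be a sequence of islands of $Z$. Condition (I1) is trivial if some
$I_n$ equals $Z$, and (I2) is trivial if infinitely many do. We may therefore
assume that each $I_n$ is defined by some $g_n\in\F$.

For (I2), pass to a subsequence along which $C(g_n)$ is constant and $S(g_n)$
is nondecreasing. This is possible because the initial segments of $E$ are
well-ordered by inclusion. By \eqref{eq:form}, the first island of the
subsequence is contained in all the later ones. It is open, so (I2) holds.

For (I1), we show that $U=\bigcup_nI_n$ is an island of $Z$. Replacing $g_n$ by
$\min_{k\leq n}g_k$, we may assume that $C(g_n)$ and $S(g_n)$ are
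nondecreasing. Then $C(g_n)$ is eventually constant. If $S(g_n)$ is also
eventually constant, then $U=I_n$ for some $n$. Otherwise
$S=\bigcup_nS(g_n)$ has no largest element. In that case, for a large $N$, we
have $1\in S(g_N)$ and
$$
U=I_N\cup\Bigl(Z\cap\bigcup_{e\in S}P_e\Bigr).
$$
The number $c=\sup S$ is not in $E$, since the points of $E$ are isolated. As
$E$ is well-ordered and $g_N(r_0)<0$, there is $\tau>0$ such that
$$
E\cap[c,c+2\tau]=\varnothing,\qquad g_N(r_t)<0\quad(0\leq t\leq3\tau).
$$
Choose $e_*\in S$ with $e_*>\max\{1,c-\tau\}$, and put
$u=d(\cdot,(e_*,0))-(c+\tau)$. Then $u<-\tau$ on $P_e$ for $e\in S$. Also
$u>\tau$ on $P_e$ for $e\notin S$, and $u(r_t)>\tau$ for $t>3\tau$. The
remaining points of $Z$ belong to $I_N$. Hence $\min\{g_N,u\}$ defines the
island $U$.
\end{proof}

Let $\mathbb M\subseteq\mathbb R^{\mathbb N\times\mathbb N}$ be the Polish space
of pseudometrics on $\mathbb N$. Each $m\in\mathbb M$ codes the completion
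$X_m$ of the associated metric space, together with a dense sequence $(p_k)$.

\begin{theorem}\label{thm:complexity}
The sets
$$
\{m\in\mathbb M:\W(X_m)\text{ is an ANR}\},\qquad
\{m\in\mathbb M:\W(X_m)\text{ is an AR}\}
$$
are complete coanalytic. In particular, neither is Borel.
\end{theorem}

\begin{proof}
Let $\F_0\subseteq\F$ consist of the functions with centers among the $p_k$ and
rational radii. Every member of $\F$ is a uniform limit, from below, of members
of $\F_0$. It therefore suffices to verify (L) for $f\in\F_0$, and every island
defined by a member of $\F$ is defined by a member of $\F_0$. Let $(\V_j)$
enumerate the base of $\W(X_m)$ given by finitely many strict rational bounds
on the numbers $d(p_k,A)$.

Call a pair $(f,j)$, with $f\in\F_0$, \emph{good} if the following holds for
every $g\in\F_0$ with $\inf\{|g(p_k)|:f(p_k)>0\}>0$: the sign of $\inf_Fg$ is
the same for all finite sets $F\subseteq\{p_k:k\geq1\}$ in $\V_j\cap[f]$. This
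is a Borel condition on $m$. Such finite sets are dense in $\V_j\cap[f]$, and
the sign is locally constant on $[f]$. So goodness means that all members of
$\V_j\cap[f]$ meet the same islands of $\{f>0\}$.

Thus (L) says that, for every $A\in\CL(X_m)$ and every $f\in\F_0$ with
$A\in[f]$, there is a good pair $(f,j)$ with $A\in\V_j$. Code $A$ by a sequence
of Cauchy sequences of points $p_k$ whose limits are dense in $A$. Being such a
code is a Borel condition, and each $d(p_k,A)$ is a Borel function of $m$ and
the code. Hence (L) is coanalytic. Having only trivial islands is a Borel
condition on $X_m$, since it can be tested on $\F_0$ and the points $p_k$. By
Proposition~\ref{prop:lc} and Theorem~\ref{thm:main}, both sets in the
statement are coanalytic.

The well-ordered subsets of $\mathbb Q$ form a complete coanalytic subset of
$2^{\mathbb Q}$; see \cite[Section~27]{Kec}. Let $\iota$ be an order
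isomorphism of $\mathbb Q$ onto the set of midpoints of the bounded
complementary intervals of a Cantor set in $[4/3,5/3]$. For
$T\subseteq\mathbb Q$, every point of $E(T)=\{1\}\cup\iota(T)$ is isolated in
$E(T)$. Fix a dense sequence in $X_{E(\mathbb Q)}$, and replace by $r_0$ those
terms that lie outside the clopen subspace $X_{E(T)}$. This gives a code for
$X_{E(T)}$ that depends continuously on $T$. By Proposition~\ref{prop:order},
this map reduces well-orderedness to each of the two sets.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} determines exactly when a Wijsman hyperspace is an ANR
or an AR. As for the Hausdorff metric topology, local connectedness is the
only obstruction to the ANR property once the hyperspace is metrizable. The
conditions on the base space are of different kinds, however. The chain
condition of \cite{BV1} can be checked on a countable dense set and defines a
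Borel subset of $\mathbb M$. By Theorem~\ref{thm:complexity}, no condition of
that kind is equivalent to the island property.

Theorem~\ref{thm:hilbert} is only a sufficient condition, and we do not
characterize the spaces $X$ with $\W(X)\cong\ell_2$. Theorem~\ref{thm:cut}
shows that such a characterization must involve more than complete
metrizability, the AR property and the absence of compact neighborhoods in the
hyperspace.

\end{document}
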